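\documentclass[a4paper,10pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}
\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{theo}{Theorem}[section]
\newtheorem{prop}[theo]{Proposition}
\newtheorem{lemm}[theo]{Lemma}
\theoremstyle{definition}
\newtheorem*{nota}{Notations}

\newcommand{\R}{\mathbb{R}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\eps}{\varepsilon}
\newcommand{\e}{\mathrm{e}}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\app}{\mathrm{app}}
\DeclareMathOperator{\RE}{Re}
\DeclareMathOperator{\IM}{Im}

\title[A short proof of instability for supercritical NLS]
{A short proof of the instabilities for supercritical Schr\"odinger
equations in analytic manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of L.~Thomann's theorems on instability in the energy
space and on loss of regularity for supercritical Schr\"odinger equations,
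focusing or defocusing, in an analytic Riemannian manifold. The phase and
the amplitude of our Ansatz are Taylor polynomials in time. They are
compactly supported, and they are estimated with the Leibniz rule. The loss
of regularity is obtained on manifolds in the same range as in the Euclidean
space.
\end{abstract}

\maketitle

\section{Introduction}

Let $p\geq3$ be an odd integer and $\omega\in\{-1,1\}$. We study the Cauchy
problem
\begin{equation}\label{nls}
\left\{
\begin{aligned}
&i\partial_tu+\Delta u=\omega|u|^{p-1}u,\qquad (t,x)\in\R\times M,\\
&u(0,x)=u_0(x),
\end{aligned}
\right.
\end{equation}
where $\Delta$ is the Laplace--Beltrami operator of an analytic metric $g$
on an analytic manifold $M$ of dimension $d\geq3$. The size of a function in
the energy space is measured by
\[
H^+(u)=\int_M\Big(\frac12|\nabla u|^2+\frac1{p+1}|u|^{p+1}\Big)\dd x,
\]
and its Sobolev norms are $\|u\|_{H^\rho}=\|(1-\Delta)^{\rho/2}u\|_{L^2(M)}$,
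with the Friedrichs realization of $\Delta$.

We fix an integer $k>d/2$ and work under the standing convention that
\begin{equation}\label{algebra}
\|f_1f_2\|_{H^k}\leq C\|f_1\|_{H^k}\|f_2\|_{H^k}.
\end{equation}
This holds in $\R^d$, in compact manifolds, and more generally in bounded
geometry. It is also assumed, tacitly, in \cite{Th} (see the product
estimates in Section~3 there), and it gives a meaning to ``the solution'' of
\eqref{nls}. Indeed, by Picard iteration, each $u_0\in H^k$ has a unique
maximal solution, continuous with values in $H^k$, which persists as long as
its $H^k$ norm stays bounded.

\subsection{Instability in the energy space}

The first theorem of \cite{Th} says that, above the energy-critical power,
the flow is not uniformly continuous on bounded sets of the energy space.

\begin{theo}\label{thm1}
Assume that $p>(d+2)/(d-2)$, and let $m\in M$. One can find positive
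sequences $r_n,t_n\to0$ and data
$u_0^n,\widetilde u_0^n\in\mathcal C_0^\infty(M)$, supported in the ball of
centre $m$ and radius $r_n$, such that
\begin{equation}\label{st1}
H^+(u_0^n)+H^+(\widetilde u_0^n)\leq C,\qquad
H^+(u_0^n-\widetilde u_0^n)\longrightarrow0,
\end{equation}
while the corresponding solutions of \eqref{nls} exist on $[0,t_n]$ and
satisfy
\begin{equation}\label{st2}
\lim_{n\to\infty}\int_M\big|(u^n-\widetilde u^n)(t_n)\big|^{p+1}\dd x>0.
\end{equation}
In addition, there are $\nu_0>0$ and $q_0>p+1$ such that
\begin{equation}\label{st3}
\|u_0^n-\widetilde u_0^n\|_{H^{1+\nu}}+\|u_0^n-\widetilde u_0^n\|_{L^q}
\longrightarrow0\qquad(0\leq\nu<\nu_0,\quad p+1\leq q<q_0).
\end{equation}
\end{theo}

Results of this type go back to G.~Lebeau \cite{Le1} for the wave equation.
For Schr\"odinger equations, see M.~Christ, J.~Colliander and T.~Tao
\cite{CCT} and R.~Carles \cite{Ca}.

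\subsection{Loss of regularity in Sobolev spaces}

Below the scaling index $\sigma_{\rm c}=\frac d2-\frac2{p-1}$, the
$H^\sigma$ norm can inflate in arbitrarily short times \cite{CCT}. The next
statement shows that weaker norms inflate too.

\begin{theo}\label{thm2}
Let $0<\sigma<\sigma_{\rm c}$, let $m\in M$, and set
\[
J(\sigma)=\frac{\sigma}{\frac{p-1}2\big(\frac d2-\sigma\big)}<\sigma.
\]
One can find positive sequences $r_n,t_n\to0$ and data
$u_0^n\in\mathcal C_0^\infty(M)$, supported in the ball of centre $m$ and
radius $r_n$, such that the solutions $u^n$ of \eqref{nls} exist on
$[0,t_n]$ and
\[
\|u_0^n\|_{H^\sigma}\longrightarrow0,\qquad
\|u^n(t_n)\|_{H^\rho}\longrightarrow+\infty
\quad\text{for all }\rho\in\,]J(\sigma),\sigma].
\]
\end{theo}

This contains the two other theorems of \cite{Th}, which give the range
$\rho>J(\sigma)$ in $\R^d$ and the range $\rho>\max(J(\sigma),\sigma/2)$ in
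a general manifold. The model is Lebeau's theorem \cite{Le2} for waves. The
defocusing cubic case in $\R^d$ is due to Carles \cite{Ca}. For $\omega=1$,
T.~Alazard and R.~Carles \cite{AC} reach the range $\rho>J(\sigma)$ for weak
solutions, in $\R^d$ and in compact manifolds, by means of a modulated
energy; see also \cite{CGs}. Their argument needs the defocusing sign.

\medskip
After rescaling, both theorems concern a semiclassical equation with a small
parameter $h$ and a time $s$. Errors may grow like $\e^{Cs/h}$, so that
simply dropping the Laplacian, as in \cite{CCT}, is justified by Gronwall's
lemma only for $s\lesssim h\log(1/h)$. This is too short for \eqref{st3} and
for $\rho<\sigma$. Following P.~G\'erard \cite{Ge}, Thomann reaches $s\sim1$
with an exponentially accurate Ansatz. He obtains it from a fixed point in
weighted spaces of analytic symbols, justifies it in a complex strip, and
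then cuts it off and justifies it again on the manifold. R.~Carles and
C.~Gallo \cite{CGl} have a more direct construction for both signs: they
solve the phase-amplitude system of E.~Grenier \cite{Gr} in analytic spaces
defined by the Fourier transform. It is set in $\R^d$ or $\mathbb T^d$, and
its data cannot be compactly supported.

Our starting point is that the theorems only require times $s\leq h^\eps$,
with $\eps>0$ arbitrarily small. For such times there is no need to solve
Grenier's system. We take a Gevrey bump function as datum, and truncate the
formal Taylor series in $s$ at an order $N$ between $h^{\eps-1}$ and
$h^{-1}$. Because $N$ is well below $h^{-1}$, the term $h\Delta$ acts on the
relevant coefficients like an operator of order one, and the truncation
error is $O(\e^{-N})$. Because $N$ is well above $h^{\eps-1}$, this error
beats $\e^{Cs/h}$. The construction involves finite sums only, and it
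preserves supports. Thus it needs no analytic symbols, no fixed point, no
weight and no cutoff, and a single Gronwall argument serves for all
manifolds. In exchange, we do not recover the description of the solution
for $s\sim1$ given in \cite{Ge,Th,CGl}.

Several ingredients are borrowed. The scaling and the instability mechanism
are those of \cite{Le1,CCT,Ca,Th}, the system is that of \cite{Gr}, and the
use of an exponentially small error comes from \cite{Ge}. Taylor expansions
in time, of fixed order, appear in \cite{Ca}, and the last step uses
interpolation in the manner of \cite{AC}. The norm \eqref{norm} is a
truncated variant of the majorant norms used for the Cauchy--Kowalevski
theorem, as in \cite{Ga,Wa}. No result of these papers is used in the proofs.

\medskip
The paper is organized as follows.
\begin{enumerate}
\item[1.] Section \ref{SecWKB} contains the construction of the Ansatz.
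\item[2.] In Section \ref{SecValid} we compare it with the exact solution.
\item[3.] In Section \ref{SecInst} we choose the parameters and prove both
theorems.
\end{enumerate}

\begin{nota}
The small parameter is a length $\ell$, and all limits are taken as
$\ell\to0$. Constants may depend on the exponents $\beta,\eps$ fixed below,
but not on $\ell$, nor on the amplitude $\lambda\in[1,2]$. The relation
$X\lesssim Y$ means $X\leq CY$.
\end{nota}

\section{Geometric optics for short times}\label{SecWKB}

\subsection{The semiclassical equation}

Choose analytic coordinates $x$ centred at $m$, in which the matrix $G(x)$
of the metric satisfies $G(0)=\mathrm{Id}$. Then
$\Delta=\sum_{1\leq|\eta|\leq2}c_\eta(x)\partial_x^\eta$, with analytic
coefficients. Given $\beta>0$, set
\begin{equation}\label{scaling}
h=\ell^\beta,\quad \gamma=-\frac{2(\beta+1)}{p-1},\qquad
t=h\ell^2s,\quad x=\ell z,\quad u(t,x)=\ell^\gamma v(s,z).
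\end{equation}
The variable $z$ will stay near the cube $Q=[-1,1]^d$. Put
\[
\Delta_\ell=\sum_\eta\ell^{2-|\eta|}c_\eta(\ell z)\partial_z^\eta,\qquad
\langle\xi,\xi'\rangle_\ell=\xi\cdot G(\ell z)^{-1}\xi'.
\]
Since $\ell^{(p-1)\gamma}=(h\ell)^{-2}$, we have
\begin{equation}\label{defP}
i\partial_tu+\Delta u-\omega|u|^{p-1}u=\ell^{p\gamma}P(v),\qquad
P(v)=ih\partial_sv+h^2\Delta_\ell v-\omega|v|^{p-1}v.
\end{equation}
For $S$ real and $a$ complex, a direct computation gives Grenier's splitting
\begin{equation}\label{split}
P(a\e^{iS/h})=\big(-aE_1(a,S)+ihE_2(a,S)\big)\e^{iS/h},
\end{equation}
where
\begin{align*}
E_1(a,S)&=\partial_sS+\langle\nabla_zS,\nabla_zS\rangle_\ell
+\omega\big((\RE a)^2+(\IM a)^2\big)^{\frac{p-1}2},\\
E_2(a,S)&=\partial_sa+2\langle\nabla_zS,\nabla_za\rangle_\ell
+a\Delta_\ell S-ih\Delta_\ell a.
\end{align*}

\subsection{The formal solution}

Fix $0<\eps<1$, and define
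\[
\theta=1+\eps,\qquad N=\lfloor h^{-1/\theta}\rfloor.
\]
As $1-\eps<1/\theta<1$,
\begin{equation}\label{N}
hN^\theta\leq1,\qquad hN\to0,\qquad h^{\eps-1}+\log(1/\ell)=o(N).
\end{equation}
Fix also a nonzero $\chi\in\mathcal C_0^\infty(\R^d)$, nonnegative and
supported in $Q$, such that
\[
A:=\sum_{\eta\in\N^d}\frac{\|\partial^\eta\chi\|_{L^\infty}}{|\eta|!^\theta}
<\infty.
\]
Any bump function in the Gevrey class of order $1+\eps/2$ will do. The
classical example is $\prod_j\varphi(1-z_j)\varphi(1+z_j)$, where
$\varphi(y)=\exp(-y^{-2/\eps})$ for $y>0$ and $\varphi(y)=0$ otherwise.

For $\lambda\in[1,2]$, the system
\begin{equation}\label{syst}
E_1(a,S)=E_2(a,S)=0,\qquad a|_{s=0}=\lambda\chi,\quad S|_{s=0}=0
\end{equation}
has a unique solution in formal power series
\[
a=\sum_{n\geq0}a_n(z)s^n,\qquad S=\sum_{n\geq0}S_n(z)s^n,
\]
real and imaginary parts being taken coefficient by coefficient. Indeed, the
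terms in $s^n$ of \eqref{syst} give $a_{n+1}$ and $S_{n+1}$ as differential
polynomials, without constant term, in the previous coefficients. Hence all
the coefficients are smooth and supported in $Q$, each $S_n$ is real, and
$S_1=-\omega(\lambda\chi)^{p-1}$.

We need to bound finitely many of their derivatives. For
$\mu=(\mu_0,\dots,\mu_d)\in\N^{1+d}$, write
$\partial^\mu=\partial_s^{\mu_0}\partial_{z_1}^{\mu_1}\cdots
\partial_{z_d}^{\mu_d}$. We identify $\eta\in\N^d$ with $(0,\eta)$, and set
$e_0=(1,0,\dots,0)$. Let
\[
I=\{\mu\in\N^{1+d}:\ 2\mu_0+\mu_1+\dots+\mu_d\leq3N\}.
\]
For $\tau\geq0$ and a formal series $f$ in $s$ with coefficients in
$\mathcal C^\infty(Q)$, define
\begin{equation}\label{norm}
[f]_\mu=\frac{\sup_{z\in Q}|\partial^\mu f(0,z)|}{|\mu|!^\theta},\qquad
\|f\|_\tau=\sum_{\mu\in I}\tau^{\mu_0}[f]_\mu.
\end{equation}
Finally, $\partial_s^{-1}f$ is the primitive of $f$ which vanishes at $s=0$.

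\begin{lemm}\label{leibniz}
Let $D=\partial_z^\eta$ with $|\eta|\leq1$, or $D=h\partial_z^\eta$ with
$|\eta|=2$. Then
\[
\|f_1f_2\|_\tau\leq\|f_1\|_\tau\|f_2\|_\tau,\qquad
\|\partial_s^{-1}(f_1\,Df_2)\|_\tau\leq9\tau\|f_1\|_\tau\|f_2\|_\tau.
\]
\end{lemm}

\begin{proof}
If $\alpha+\kappa=\mu$, then
\[
\binom\mu\alpha\leq\binom{|\mu|}{|\alpha|}
\leq\binom{|\mu|+|\eta|}{|\alpha|}^{\theta}
=\frac{(|\mu|+|\eta|)!^\theta}{|\alpha|!^\theta\,|\kappa+\eta|!^\theta}.
\]
The Leibniz rule therefore gives
\begin{equation}\label{leib}
\sup_{z\in Q}\big|\partial^\mu(f_1\,\partial_z^\eta f_2)(0,z)\big|
\leq(|\mu|+|\eta|)!^\theta
\sum_{\alpha+\kappa=\mu}[f_1]_\alpha[f_2]_{\kappa+\eta}.
\end{equation}
The first inequality follows by taking $\eta=0$ and summing over $\mu\in I$.

In the second one, only the indices of the form $\mu+e_0\in I$ contribute to
the left-hand side. For these $|\mu|+2\leq3N$, so that
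$h(|\mu|+2)^\theta\leq9$ by \eqref{N}. Dividing \eqref{leib} by
$(|\mu|+1)!^\theta$, we get for each choice of $D$
\[
[\partial_s^{-1}(f_1\,Df_2)]_{\mu+e_0}
\leq9\sum_{\alpha+\kappa=\mu}[f_1]_\alpha[f_2]_{\kappa+\eta}.
\]
Both $\alpha$ and $\kappa+\eta$ lie in $I$, because $|\eta|\leq2$ and $e_0$
counts twice in the definition of $I$. It remains to multiply by
$\tau^{\mu_0+1}$ and to sum.
\end{proof}

\begin{prop}\label{formal}
There are $R,\tau_0>0$ such that, for small $\ell$, the solution of
\eqref{syst} satisfies
\[
|\partial^\mu a(0,z)|+|\partial^\mu S(0,z)|
\leq R\,\tau_0^{-\mu_0}\,|\mu|!^\theta\qquad(\mu\in I,\ z\in Q).
\]
\end{prop}

\begin{proof}
Let $U=(\RE a,\IM a,S,\nabla_zS)$. By the equations $E_2=0$, $E_1=0$ and
$\nabla_zE_1=0$, each component of $\partial_sU$ is a sum of a fixed number
of terms
\[
b(z)\,\Pi(U)\,DU_j.
\]
Here $\Pi$ is a monomial of degree at most $p-2$, and $D$ is as in Lemma
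\ref{leibniz}. The coefficient $b(z)$ is a bounded constant times
$c(\ell z)$, where $c$ belongs to a fixed finite list of functions analytic
near $0$. By the Cauchy inequalities,
$\|b\|_\tau\lesssim\sum_\eta(C\ell)^{|\eta|}\lesssim1$ for small $\ell$.

Write $U=U|_{s=0}+\partial_s^{-1}\partial_sU$ and apply Lemma \ref{leibniz}.
The function $X(\tau)=\sum_j\|U_j\|_\tau$, which is a polynomial in $\tau$,
satisfies
\[
X(\tau)\leq2A+C\tau\big(1+X(\tau)\big)^{p-1}\qquad(\tau\geq0).
\]
Let $R=2A+1$, and choose $\tau_0>0$ with $C\tau_0(1+R)^{p-1}<1$. Then
$X(0)<R$, and $X$ cannot take the value $R$ on $[0,\tau_0]$. Hence
$X(\tau_0)<R$, which implies the claim.
\end{proof}

\subsection{The approximate solution}

We truncate the two series and set
\[
a^{(N)}=\sum_{n\leq N}a_ns^n,\qquad S^{(N)}=\sum_{n\leq N}S_ns^n,\qquad
v_\app=a^{(N)}\e^{iS^{(N)}/h}.
\]
The function $v_\app(s,\cdot)$ is smooth and supported in $Q$, and
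$v_\app(0,\cdot)=\lambda\chi$.

\begin{prop}\label{approx}
For small $\ell$ and $0\leq s\leq h^\eps$,
\begin{gather}
\|a^{(N)}(s)-\lambda\chi\|_{\mathcal C^k}\lesssim s,\qquad
\|S^{(N)}(s)+\omega s(\lambda\chi)^{p-1}\|_{\mathcal C^k}\lesssim s^2,
\label{taylor}\\
\|P(v_\app)(s)\|_{\mathcal C^k}\lesssim h^{-k}\e^{-N}.\label{residual}
\end{gather}
\end{prop}

\begin{proof}
Let $f$ be one of $\RE a$, $\IM a$, $S$, let $f^{(N)}$ be its truncation,
and let $|\mu|\leq k+2$. We may assume that $N\geq k+2$. Then all the
indices in the sum
\[
\partial^\mu f^{(N)}(s,z)
=\sum_{n=0}^{N-\mu_0}\partial^{\mu+ne_0}f(0,z)\,\frac{s^n}{n!}
\]
belong to $I$. We have $(|\mu|+n)!\leq2^{|\mu|+n}|\mu|!\,n!$ and
$n!\leq N^n$. So, by Proposition \ref{formal}, the $n$-th term is at most
\[
R\,\tau_0^{-\mu_0-n}\,(|\mu|+n)!^\theta\,\frac{|s|^n}{n!}
\leq C\Big(\frac{4N^\eps|s|}{\tau_0}\Big)^n.
\]
Since $hN\to0$, this is at most $C2^{-n}$ in the complex disc
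$|s|\leq3h^\eps$, for small $\ell$. Thus the derivatives of $f^{(N)}$ of
order at most $k+2$ are uniformly bounded in this disc. Taylor's formula
gives \eqref{taylor}.

Now let $j\in\{1,2\}$, $|\eta|\leq k$ and $z\in Q$. The function
$\partial_z^\eta E_j(a^{(N)},S^{(N)})(\cdot,z)$ is a polynomial in $s$,
uniformly bounded in the same disc. It is divisible by $s^N$, because
$(a^{(N)},S^{(N)})$ agrees with the solution of \eqref{syst} modulo
$s^{N+1}$. By the Schwarz lemma, it is $O(3^{-N})$ for $|s|\leq h^\eps$.
Together with \eqref{split}, this proves \eqref{residual}.
\end{proof}

\section{Justification of the Ansatz}\label{SecValid}

We return to $M$ and define
\[
u_\app(t,x)=\ell^\gamma v_\app\Big(\frac t{h\ell^2},\frac x\ell\Big),\qquad
0\leq t\leq T:=h^{1+\eps}\ell^2.
\]
This function is supported in $\ell Q$, and we extend it by zero outside the
chart.

Recall two standard facts, valid for each integer $j\geq0$ and each fixed
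compact subset of the chart. The $H^j$ norm of a function supported in this
set is controlled by the $L^2$ norms of its coordinate derivatives of order
at most $j$. Conversely, by interior elliptic regularity, the $H^j$ norm of
any function controls these derivatives in $L^2$ of this set.

\begin{prop}\label{valid}
For small $\ell$, the solution $u$ of \eqref{nls} with datum
$\lambda\ell^\gamma\chi(x/\ell)$ exists on $[0,T]$, and
\[
\sup_{0\leq t\leq T}\|(u-u_\app)(t)\|_{H^k}\longrightarrow0.
\]
\end{prop}

\begin{proof}
Let $\Lambda=(h\ell)^{-1}$. We use the norm
\[
\|w\|_*=\sum_{j=0}^k\Lambda^{-j}\|w\|_{H^j},
\]
which is preserved by $\e^{it\Delta}$. The letter $K$ stands for exponents
independent of $\ell$. The difference $w=u-u_\app$ solves
\[
i\partial_tw+\Delta w=B_1w+B_2\overline w+F-\ell^{p\gamma}P(v_\app),
\qquad w(0)=0.
\]
Here $B_1$ and $B_2$ are constant multiples of monomials of degree $p-1$ in
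$(u_\app,\overline{u_\app})$, and $F$ collects the terms of the nonlinearity
which are at least quadratic in $(w,\overline w)$.

By \eqref{taylor},
$|\partial_x^\eta u_\app|\lesssim\ell^\gamma\Lambda^{|\eta|}$ for
$|\eta|\leq k$. As $\ell^{(p-1)\gamma}=\Lambda^2$, it follows that
$|\partial_x^\eta B_1|+|\partial_x^\eta B_2|\lesssim\Lambda^{2+|\eta|}$.
These functions are supported in $\ell Q$, so the Leibniz rule in the chart
yields
\[
\|B_1w+B_2\overline w\|_*\lesssim\Lambda^2\|w\|_*.
\]

Consider an interval $[0,T']\subset[0,T]$ on which $u$ exists and
$\|w\|_*\leq\e^{-N/2}$. There $\|w\|_{H^k}\leq\Lambda^k\e^{-N/2}$ and
$\|u_\app\|_{H^k}\leq\ell^{-K}$. Hence, by \eqref{algebra} and
\eqref{residual},
\[
\|F\|_*+\|\ell^{p\gamma}P(v_\app)\|_*\leq\ell^{-K}\e^{-N}.
\]
Duhamel's formula gives
\[
\|w(t)\|_*\leq\ell^{-K}\e^{-N}+C\Lambda^2\int_0^t\|w(t')\|_*\dd t'.
\]
Now $\Lambda^2T=h^{\eps-1}$. By Gronwall's lemma and \eqref{N},
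\[
\|w(t)\|_*\leq\ell^{-K}\e^{-N+Ch^{\eps-1}}=\e^{-N+o(N)}
\leq\tfrac12\e^{-N/2}\qquad(0\leq t\leq T'),
\]
provided $\ell$ is small, independently of $T'$. By continuity and the
continuation criterion in $H^k$, the solution exists on all of $[0,T]$, and
there $\|w\|_{H^k}\leq\Lambda^k\e^{-N/2}\to0$.
\end{proof}

\section{The two instabilities}\label{SecInst}

In both proofs $u$ is the solution with datum
\[
u_0(x)=\ell^\gamma\chi(x/\ell).
\]
This datum is supported in a ball of centre $m$ and radius $C\ell$, and we
observe $u$ at the time $T\to0$, which corresponds to $s=h^\eps$.

If $f$ is smooth and supported in $Q$, a change of variables gives
\begin{equation}\label{rescale}
\|f(\cdot/\ell)\|_{H^j}\lesssim\ell^{d/2-j}\|f\|_{\mathcal C^j}
\qquad(j\in\N).
\end{equation}
Moreover $y\mapsto\log\|w\|_{H^y}$ is convex for $w\neq0$, by the spectral
theorem and H\"older's inequality. In particular
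\begin{equation}\label{data}
\|u_0\|_{H^y}\lesssim\ell^{\gamma+d/2-y}\quad(y\geq0),\qquad
\|u_0\|_{L^q}\lesssim\ell^{\gamma+d/q}\quad(q\geq1).
\end{equation}

\subsection{Proof of Theorem \ref{thm1}}

Take $\eps=2/3$ and $\gamma=-d/(p+1)$. By \eqref{scaling}, this means
\[
\beta=\frac{d(p-1)}{2(p+1)}-1=\gamma+\frac d2-1,
\]
which is positive exactly when $p>(d+2)/(d-2)$. Let $\delta=h^{1/3}$ and
$\widetilde u_0=(1+\delta)u_0$. A tilde will mark the objects associated
with $\lambda=1+\delta$; the others correspond to $\lambda=1$.

By \eqref{data}, $\|u_0\|_{H^1}\lesssim\ell^\beta$ and
$\|u_0\|_{L^{p+1}}\lesssim1$, which gives \eqref{st1}. Similarly,
\[
\|u_0-\widetilde u_0\|_{H^{1+\nu}}\lesssim\ell^{4\beta/3-\nu},\qquad
\|u_0-\widetilde u_0\|_{L^q}\lesssim\ell^{\beta/3+d/q-d/(p+1)}.
\]
Both exponents are positive when $\nu$ is close to $0$ and $q$ is close to
$p+1$. This gives \eqref{st3}.

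At $s=h^{2/3}$, \eqref{taylor} shows that $a^{(N)}$ and $\widetilde a^{(N)}$
tend uniformly to $\chi$, and that
\[
\frac{S^{(N)}-\widetilde S^{(N)}}h
=\omega\,\frac{(1+\delta)^{p-1}-1}{\delta}\,\chi^{p-1}+O(h^{1/3})
\longrightarrow\omega(p-1)\chi^{p-1}
\]
uniformly. Since $(p+1)\gamma+d=0$ and $G(0)=\mathrm{Id}$, we obtain
\[
\int_M\big|(u_\app-\widetilde u_\app)(T)\big|^{p+1}\dd x\longrightarrow
\int_Q\chi^{p+1}\big|\e^{i(p-1)\chi^{p-1}}-1\big|^{p+1}\dd z.
\]
The limit is positive, because $\chi$ is continuous and takes all small
positive values. Finally, \eqref{algebra} applied to $w^{(p+1)/2}$ shows
that $\|w\|_{L^{p+1}}\lesssim\|w\|_{H^k}$. By Proposition \ref{valid}, we
may thus replace $u_\app,\widetilde u_\app$ by $u,\widetilde u$ in the last
limit. This proves \eqref{st2}, along any sequence $\ell_n\to0$. \qed

\subsection{Proof of Theorem \ref{thm2}}

First fix $\rho\in\,]J(\sigma),\sigma]$. Take
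\[
\gamma=\sigma+\eps-\frac d2,\qquad\text{that is,}\qquad
\beta=\frac{p-1}2\Big(\frac d2-\sigma-\eps\Big)-1.
\]
When $\eps\to0$, we have $\beta+1\to\sigma/J(\sigma)>1$. So we can fix
$\eps\in\,]0,1[$ such that $\beta>0$ and
\begin{equation}\label{choice}
\sigma+\eps<\rho\big(1+(1-\eps)\beta\big).
\end{equation}
By \eqref{data}, $\|u_0\|_{H^\sigma}\lesssim\ell^\eps\to0$.

At $s=h^\eps$, write $v_\app=a^{(N)}\exp(ih^{\eps-1}\psi)$ with
$\psi=h^{-\eps}S^{(N)}$. By \eqref{taylor}, $a^{(N)}\to\chi$ and
$\psi\to-\omega\chi^{p-1}$ in $\mathcal C^2$. Hence
$\|v_\app\|_{\mathcal C^j}\lesssim h^{(\eps-1)j}$ for $j\leq2$, and
\[
h^{1-\eps}|\nabla_zv_\app|\longrightarrow\chi\,|\nabla_z(\chi^{p-1})|
\not\equiv0\qquad\text{uniformly on }Q.
\]
Set $L=h^{\eps-1}/\ell=\ell^{-1-(1-\eps)\beta}$, and consider the convex
function
\[
\Phi(y)=\log\frac{\|u_\app(T)\|_{H^y}}{\ell^{\sigma+\eps}L^y}\qquad(y\geq0).
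\]
The upper bounds and \eqref{rescale} give $\Phi(0)\leq C$ and
$\Phi(2)\leq C$. The limit of the gradient gives $\Phi(1)\geq-C$. Write $1$
as a convex combination of $\rho$ and $2$ if $\rho\leq1$, and of $0$ and
$\rho$ if $\rho>1$. In both cases we find $\Phi(\rho)\geq-C'$. By
\eqref{choice},
\[
\|u_\app(T)\|_{H^\rho}\gtrsim\ell^{\sigma+\eps}L^\rho
\longrightarrow+\infty.
\]
As $\rho\leq\sigma<k$, Proposition \ref{valid} shows that
$\|u(T)\|_{H^\rho}\to+\infty$ as well.

It remains to obtain one sequence for all $\rho$. Let
$\rho_n\in\,]J(\sigma),\sigma]$ decrease to $J(\sigma)$. For each $n$, apply
the above to $\rho_n$, with $\ell$ small enough. We get a datum $u_0^n$,
supported in the ball of centre $m$ and radius $1/n$, and a time
$0<t_n\leq1/n$ such that
\[
\|u_0^n\|_{H^\sigma}\leq1/n,\qquad\|u^n(t_n)\|_{H^{\rho_n}}\geq n.
\]
If $\rho\in\,]J(\sigma),\sigma]$, then $\rho\geq\rho_n$ for large $n$, and
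therefore $\|u^n(t_n)\|_{H^\rho}\geq n$. \qed

\begin{thebibliography}{99}

\bibitem{AC} T.~Alazard and R.~Carles,
\emph{Loss of regularity for supercritical nonlinear Schr\"odinger
equations}, Math. Ann. \textbf{343} (2009), 397--420.

\bibitem{Ca} R.~Carles,
\emph{Geometric optics and instability for semi-classical Schr\"odinger
equations}, Arch. Ration. Mech. Anal. \textbf{183} (2007), 525--553.

\bibitem{CGl} R.~Carles and C.~Gallo,
\emph{WKB analysis of non-elliptic nonlinear Schr\"odinger equations},
arXiv:1811.07597.

\bibitem{CGs} R.~Carles and L.~Gassot,
\emph{Pathological set with loss of regularity for nonlinear Schr\"odinger
equations}, Ann. Inst. H. Poincar\'e C Anal. Non Lin\'eaire \textbf{42}
(2025), 715--753.

\bibitem{CCT} M.~Christ, J.~Colliander and T.~Tao,
\emph{Ill-posedness for nonlinear Schr\"odinger and wave equations},
arXiv:math/0311048.

\bibitem{Ga} L.~G{\aa}rding,
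\emph{Une variante de la m\'ethode de majoration de Cauchy},
Acta Math. \textbf{114} (1965), 143--158.

\bibitem{Ge} P.~G\'erard,
\emph{Remarques sur l'analyse semi-classique de l'\'equation de
Schr\"odinger non lin\'eaire}, S\'eminaire sur les \'Equations aux
D\'eriv\'ees Partielles 1992--1993, Exp. XIII, \'Ecole Polytechnique, 1993.

\bibitem{Gr} E.~Grenier,
\emph{Semiclassical limit of the nonlinear Schr\"odinger equation in small
time}, Proc. Amer. Math. Soc. \textbf{126} (1998), 523--530.

\bibitem{Le1} G.~Lebeau,
\emph{Non linear optic and supercritical wave equation},
Bull. Soc. Roy. Sci. Li\`ege \textbf{70} (2001), 267--306.

\bibitem{Le2} G.~Lebeau,
\emph{Perte de r\'egularit\'e pour les \'equations d'ondes sur-critiques},
Bull. Soc. Math. France \textbf{133} (2005), 145--157.

\bibitem{Th} L.~Thomann,
\emph{Instabilities for supercritical Schr\"odinger equations in analytic
manifolds}, J. Differential Equations \textbf{245} (2008), 249--280;
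arXiv:0707.1785.

\bibitem{Wa} C.~Wagschal,
\emph{Le probl\`eme de Goursat non lin\'eaire},
J. Math. Pures Appl. \textbf{58} (1979), 309--337.

\end{thebibliography}

\end{document}
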